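\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fi}{\mathcal{F}^{-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the pointwise estimates for the bipolar compressible Navier--Stokes--Poisson system in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Wu and Wang showed that small solutions of the three-dimensional bipolar Navier--Stokes--Poisson system obey a generalized Huygens' principle. We give a short proof of their theorem. The long waves of the Green's function and the quadratic terms are bounded by Poisson kernels averaged over spheres. The semigroup law of the Poisson kernel then reduces the interaction of the waves to one-dimensional integrals. The short waves are controlled by interpolation with the uniform $H^6$ bound, so no decay of derivatives has to be propagated and a single weight closes the argument. The proof needs slightly less of the data, has no loss in the spatial exponents, and also bounds the electric field by a diffusion wave.

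\section{Introduction}

Two species of charged particles, moving as viscous compressible fluids in their own electrostatic field, are described by the bipolar Navier--Stokes--Poisson (BNSP) system. We study its Cauchy problem in $\R^3$,
\begin{equation}\label{bnsp}
\left\{\begin{aligned}
&\partial_t\rho_i+\dv J_i=0,\qquad i=1,2,\\
&\partial_tJ_i+\dv\frac{J_i\otimes J_i}{\rho_i}+\nabla P_i(\rho_i)
=\mu_1\Delta\frac{J_i}{\rho_i}+\mu_2\nabla\dv\frac{J_i}{\rho_i}-(-1)^i\rho_i\nabla\phi,\\
&\Delta\phi=\rho_1-\rho_2,\qquad \phi\to0\ \text{ as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
with data
\begin{equation}\label{data}
(\rho_i,J_i,\nabla\phi)(x,0)=(\rho_{i,0},J_{i,0},\nabla\phi_0)(x).
\end{equation}
The unknowns are the densities $\rho_i$, the momenta $J_i$ and the potential $\phi$. The pressures are smooth, with $P_i'>0$. The viscous operator is elliptic, that is, $\mu_1>0$ and $\mu_1+\mu_2>0$; the spectral analysis in \cite{WW1} rests on the same two inequalities. As in \cite{WW1}, we perturb a constant density $\bar\rho>0$ at which the fluids have a common sound speed $c$, so that $P_1'(\bar\rho)=P_2'(\bar\rho)=c^2$.

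We first recall earlier work. For the compressible Navier--Stokes system, small global solutions go back to Matsumura and Nishida \cite{MN}. Pointwise estimates through the Green's function were developed by Liu and Zeng \cite{LZ} in one dimension and by Hoff and Zumbrun \cite{HZ1,HZ2} in several. Liu and Wang \cite{LW} found the generalized Huygens' principle, which was revisited in \cite{LN,DY}. In $\R^3$ it bounds the solution by a diffusion wave (D-wave) and a Huygens' wave (H-wave),
\[
\Psi_D=(1+t)^{-\frac32}\Big(1+\frac{|x|^2}{1+t}\Big)^{-\frac32},\qquad
\Psi_H=(1+t)^{-2}\Big(1+\frac{(|x|-ct)^2}{1+t}\Big)^{-\frac32}.
\]

For the unipolar Navier--Stokes--Poisson system, $L^2$ decay was obtained in \cite{LMZ,Wy} and pointwise estimates in \cite{WaWu}. There the electric field suppresses the H-wave.

For the BNSP system, global existence and $L^2$ decay were studied in \cite{LYZ,WX,CWZ}. Wu and Wang \cite{WW1} proved that the H-wave is present in the bounds for the total density and momentum, but not in those for the differences. This is the theorem that we reprove. They later treated unequal viscosities in \cite{WW2}.

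Our aim is to remove the two main sources of length in these pointwise arguments. The first is the convolution of the different waves. It is usually estimated by cutting space-time into five or more regions and subdividing the time integral in each, for each pair of waves \cite{LN,WW1}. Lin, Wang and Wu \cite{LWW} explain the resulting rates by the volume of the set where two waves meet, and the recent paper \cite{WZ} refines the subdivision further. The second is the singular short wave part of the Green's function. It loses a derivative, and this leads in \cite{WW1} to pointwise bounds for two derivatives of the solution and to decay estimates for two more.

The proof below has three ingredients.

(i) \emph{Poisson kernels on spheres.} Let $\sigma_R$ be the uniform probability measure on the sphere $|x|=R$, let $p_b$ be the Poisson kernel, and take $c=1$. The gradient of the acoustic part of the Green's function is bounded by $\sigma_{1+t}*p_{\sqrt{1+t}}$. Moreover,
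\[
(\Psi_D+\Psi_H)^2\le C(1+t)^{-\frac32}\big(p_{\sqrt{1+t}}+\sigma_{1+t}*p_{\sqrt{1+t}}\big).
\]
Since $p_b*p_{b'}=p_{b+b'}$, and since $\sigma_R*\sigma_S$ and $\sigma_R*p_b$ are explicit, the interactions can be estimated at all points $(x,t)$ at once.

(ii) \emph{Interpolation for short waves.} Suppose that the perturbation is bounded by a slowly varying weight $\Phi$. The uniform $H^6$ bound then shows that the short wave part of the Duhamel integral is $O(\Phi^{7/4})$. For $\Phi=\Psi_D+\Psi_H$ this lies below every profile in the theorem.

(iii) \emph{The field as an unknown.} In the variables $(\nabla\phi,J_1-J_2)$, the long waves of the difference system are heat-like kernels and their Riesz transforms. Thus we never have to apply $\nabla\Delta^{-1}$ to a pointwise bound.

Several ideas are borrowed. The passage to sums and differences comes from \cite{LYZ}, and the conservative form of the total momentum equation from \cite{WW1}. Writing the long waves as a wave propagator times a heat-like symbol is the method of \cite{HZ2,LW,LN}. Treating $\nabla\phi$ on the same footing as the velocity is in the spirit of \cite{Wy}. Spherical means are a classical tool for nonlinear wave equations \cite{J}, and dyadic decompositions are standard for compressible flow \cite{Da}. We are not aware of an earlier use of (i) or (ii) for pointwise estimates of this kind.

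We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. The constants $C$ and $\theta>0$ never depend on $x$, $t$ or $\varepsilon_0$. The only result about the nonlinear system that we quote is the standard existence theorem, obtained by the energy method; see \cite{LYZ,WX}, and \cite[Theorem 1.1]{CWZ} for general coefficients. It is also the starting point of \cite{WW1}, and it contains no information on decay.

\begin{theorem}[Existence]\label{exist}
If $\varepsilon_0:=\sum_{i=1}^2\|(\rho_{i,0}-\bar\rho,J_{i,0},\nabla\phi_0)\|_{H^6(\R^3)}$ is small enough, then \eqref{bnsp}--\eqref{data} has a unique global classical solution, and
\[
\sup_{t\ge0}\|(\rho_i-\bar\rho,J_i,\nabla\phi)(t)\|_{H^6(\R^3)}\le C\varepsilon_0,\qquad i=1,2.
\]
\end{theorem}

Our main result is the following.

\begin{theorem}[Pointwise estimates]\label{main}
Let $q>\frac32$ and $C_0>0$. In the setting of Theorem \ref{exist}, suppose that for $|\alpha|\le1$
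\begin{align}
|D^\alpha(\rho_{1,0}+\rho_{2,0}-2\bar\rho,\ J_{1,0}+J_{2,0})|&\le C_0\varepsilon_0(1+|x|^2)^{-2},\label{hyp1}\\
|D^\alpha(\rho_{1,0}-\rho_{2,0},\ J_{1,0}-J_{2,0})|+|\nabla\phi_0|&\le C_0\varepsilon_0(1+|x|^2)^{-q}.\label{hyp2}
\end{align}
If $\varepsilon_0$ is small enough, then for all $x\in\R^3$ and $t\ge0$
\begin{equation}\label{concl}
\begin{aligned}
|\rho_1+\rho_2-2\bar\rho|&\le C\varepsilon_0\big(\Psi_H+(1+t)^{-\frac12}\Psi_D\big),\\
|J_1+J_2|&\le C\varepsilon_0(\Psi_H+\Psi_D),\\
|\rho_1-\rho_2|&\le C\varepsilon_0(1+t)^{-\frac12}\Psi_D,\\
|J_1-J_2|+|\nabla\phi|&\le C\varepsilon_0\Psi_D .
\end{aligned}
\end{equation}
In particular, each $\rho_i-\bar\rho$ satisfies the first bound and each $J_i$ the second.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{WW1}. That theorem assumes the bounds on the data for $|\alpha|\le2$, with an exponent $r_1\ge\frac{21}{10}$ in place of $2$ in \eqref{hyp1}. In its first two estimates the spatial exponent is $\frac32-\varepsilon$ rather than $\frac32$. For unequal viscosities, the bound $\Psi_D+\Psi_H$ with exponent $\frac32$ already appears in \cite{WW2}.
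\end{remark}

\begin{remark}
We use no cancellation in the nonlinear terms of the difference system. They may contain the product of two H-waves, as they do when $P_1''(\bar\rho)\ne P_2''(\bar\rho)$.
\end{remark}

Taking $L^p$ norms in \eqref{concl} gives the three-dimensional decay rates of \cite{WW1}.

\begin{corollary}
For $1<p\le\infty$, under the assumptions of Theorem \ref{main},
\begin{align*}
\|\rho_i-\bar\rho\|_{L^p}&\lesssim\varepsilon_0(1+t)^{-2+\frac5{2p}},&
\|J_i\|_{L^p}&\lesssim\varepsilon_0(1+t)^{-\min\{2-\frac5{2p},\,\frac32-\frac3{2p}\}},\\
\|\rho_1-\rho_2\|_{L^p}&\lesssim\varepsilon_0(1+t)^{-2+\frac3{2p}},&
\|(J_1-J_2,\nabla\phi)\|_{L^p}&\lesssim\varepsilon_0(1+t)^{-\frac32+\frac3{2p}}.
\end{align*}
\end{corollary}

Section 2 rewrites the system and fixes the weights. Sections 3 and 4 estimate the two Green's functions, and Section 5 proves Theorem \ref{main}. The convolution estimates are proved in the Appendix, which uses only the notation and the elementary inequalities of Section 2.

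\section{Reformulation of the problem}

Set
\[
n_1=\rho_1+\rho_2-2\bar\rho,\quad n_2=\rho_1-\rho_2,\quad w_1=\frac{J_1+J_2}c,\quad w_2=\frac{J_1-J_2}c,\quad E=\nabla\phi,
\]
and $U=(n_1,w_1,n_2,w_2,E)$. We take $ct$ as the new time variable and call it $t$ again. Then, for $j=1,2$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn_j+\dv w_j=0,\\
&\partial_tw_j+\nabla n_j-\nu_1\Delta w_j-\nu_2\nabla\dv w_j-\kappa_j\nabla\Delta^{-1}n_j=F_j,
\end{aligned}\right.
\end{equation}
and $E=\nabla\Delta^{-1}n_2$. Here $\nu_k=\mu_k/(c\bar\rho)$, $\kappa_1=0$ and $\kappa_2=2\bar\rho/c^2$. We put $\nu=\nu_1+\nu_2>0$. The nonlinear terms are $c^2F_1=N_1+N_2+n_2E$ and $c^2F_2=N_1-N_2+n_1E$, where
\[
N_i=-\dv\frac{J_i\otimes J_i}{\rho_i}-\nabla\big(P_i(\rho_i)-P_i(\bar\rho)-c^2(\rho_i-\bar\rho)\big)
+(\mu_1\Delta+\mu_2\nabla\dv)\Big(\frac{J_i}{\rho_i}-\frac{J_i}{\bar\rho}\Big).
\]
Since $E$ is a gradient, $n_2E=\dv(E\otimes E-\frac12|E|^2I)$. Therefore
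\begin{equation}\label{struct}
F_j=\sum_{|\alpha|\le2}D^\alpha f_{j,\alpha}(U),\qquad f_{1,0}=0,
\end{equation}
with smooth functions $f_{j,\alpha}$ that vanish to second order at $U=0$. By Theorem \ref{exist} and Sobolev's embedding, for small $\varepsilon_0$ we have
\begin{equation}\label{apriori}
\|U(t)\|_{L^2}+\|U(t)\|_{C^4}\le1,\qquad \rho_i\ge\bar\rho/2 .
\end{equation}
It follows that
\begin{equation}\label{quad}
|f_{j,\alpha}(U)|\lesssim|U|^2,\qquad |F_j|\lesssim|U|^2+|\nabla U|^2+|U||\nabla^2U|.
\end{equation}
The equations also show that $\partial_tU$ is bounded in $H^4$, so $U$ is continuous in $t$ with values in $L^\infty$.

\medskip
\noindent\emph{The Green's function.} Let $\kappa\ge0$, $z=|\xi|^2$ and $\Pi=\xi\xi^T/z$. Let $g(z,t)$ solve
\[
g''+\nu zg'+(z+\kappa)g=0,\qquad g|_{t=0}=0,\quad g'|_{t=0}=1,
\]
where primes denote time derivatives. For the linear part of \eqref{sys} with $\kappa_j=\kappa$, the function $\hat n$ solves the same equation, with $\hat n'=-i\xi\cdot\hat w$, and $(I-\Pi)\hat w$ solves a heat equation. Hence the Green's function $G$ has the symbol
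\begin{equation}\label{G}
\hat G=\begin{pmatrix}\hat G_{11}&\hat G_{12}\\ \hat G_{21}&\hat G_{22}\end{pmatrix}
=\begin{pmatrix}g'+\nu zg&-ig\,\xi^T\\ -i(1+\kappa/z)g\,\xi&e^{-\nu_1zt}(I-\Pi)+g'\Pi\end{pmatrix}.
\end{equation}
Let $\chi$ be a smooth cut-off equal to $1$ for $|\xi|\le\delta$ and to $0$ for $|\xi|\ge2\delta$. The small constant $\delta$ is fixed in Lemma \ref{factor} and Proposition \ref{nsp}. For $\lambda=1,2,4,\dots$ put $\chi_\lambda(\xi)=\chi(\xi/(2\lambda))-\chi(\xi/\lambda)$, so that $\chi+\sum_\lambda\chi_\lambda=1$. We call $G^\ell=\chi(D)G$ the long wave part, and $G^\lambda=\chi_\lambda(D)G$ the short wave parts.

\medskip
\noindent\emph{The weights.} Throughout the paper,
\[
r=|x|,\qquad T=1+t,\qquad a=\sqrt T,\qquad A=a+r,\qquad B=a+|r-t|.
\]
Thus $\Psi_D\approx A^{-3}$ and $\Psi_H\approx a^{-1}B^{-3}$. Put
\[
\psi_1=a^{-1}(A^{-3}+B^{-3}),\qquad \psi_2=A^{-3}+a^{-1}B^{-3},\qquad \psi_3=a^{-1}A^{-3},\qquad \psi_4=A^{-3}.
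\]
The smallest of these is $\psi_3$ and the largest is $\psi:=\psi_2$. Let $\Psi=(\psi_1,\psi_2,\psi_3,\psi_4,\psi_4)$. Then \eqref{concl} says that $|U|\lesssim\varepsilon_0\Psi$, where an inequality involving $\Psi$ is read separately for each of the five components of $U$.

We record three elementary facts. First, $A\le B+a^2\le2aB$. Hence $A^3\le8a^{3/4}B^{21/4}$, which gives
\begin{equation}\label{seven}
\psi^{7/4}\lesssim\psi_3 .
\end{equation}
Second, $A+B\ge a^2$, so
\begin{equation}\label{AB}
aA^{-2}B^{-2}\le\frac{a}{\max(A,B)\min(A,B)^3}\le2\psi_1 .
\end{equation}
Third, $a$, $A$ and $B$ are at least $1$ and Lipschitz in $(x,t)$, so
\begin{equation}\label{slow}
\psi(y,s)\lesssim(1+|x-y|)^4(1+|t-s|)^4\,\psi(x,t).
\end{equation}

As above, $\sigma_R$ is the uniform probability measure on $|x|=R$, with $\hat\sigma_R=\sin(R|\xi|)/(R|\xi|)$. We also use the kernels
\[
p_b(x)=\frac{b}{\pi^2(b^2+r^2)^2}\approx b(b+r)^{-4},\qquad k_a(x)=a^2(a+r)^{-5}\lesssim p_a(x),
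\]
and
\[
K_H(x,t)=\sigma_T*p_a,\qquad K_3(x,t)=A^{-3},\qquad K_4(x,t)=A^{-4}.
\]

\section{Green's function of the linearized Navier--Stokes system}

\subsection{Long waves}

In this subsection $\kappa=0$. Call $h(\xi,t)$ a \emph{heat symbol} if the functions $\xi\mapsto h(\xi/a,t)$, $t\ge0$, form a bounded set in the Schwartz space. Then $\xi_kh$ is also a heat symbol. The Fourier transform preserves bounded sets of the Schwartz space, so $\check h=\Fi h$ satisfies
\begin{equation}\label{heat}
|D^\beta\check h(x,t)|\le C_{\beta,N}\,a^{-3-|\beta|}(1+r/a)^{-N}\qquad\text{for all }\beta,N.
\end{equation}
In particular, $|D^\beta\check h|\lesssim a^{-|\beta|}k_a$. Below, $h$ denotes heat symbols that may change from term to term.

\begin{lemma}\label{crit}
Let $f(\zeta,t)$ be holomorphic in $\{\zeta\in\mathbb C^3:|\zeta|<4\delta\}$, with
\[
|f(\zeta,t)|\le C\exp\big(Ct|\im\zeta|^2-\theta t|\re\zeta|^2\big).
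\]
Then $\chi f$ is a heat symbol.
\end{lemma}

\begin{proof}
Let $\xi$ be real with $|\xi|\le2\delta$. Cauchy's inequality on the polydisc of radius $\delta/a$ about $\xi$ gives $|D_\xi^\beta f(\xi,t)|\le C_\beta a^{|\beta|}e^{-\theta a^2|\xi|^2/2}$.
\end{proof}

For example, $\chi e^{-\nu_1zt}$ is a heat symbol. The acoustic oscillation is carried by
\[
W_0=\cos(T|\xi|),\qquad W_1=\frac{\sin(T|\xi|)}{|\xi|}=T\hat\sigma_T .
\]

\begin{lemma}\label{factor}
If $\delta$ is small, then $\chi g=W_0h+W_1h$ and $\chi g'=W_0h+zW_1h$.
\end{lemma}

\begin{proof}
With $\omega=(z+\kappa-\nu^2z^2/4)^{1/2}$ we have, for any $\kappa\ge0$ and small $z$,
\begin{equation}\label{gexp}
g=e^{-\nu zt/2}\,\frac{\sin\omega t}{\omega},\qquad g'=e^{-\nu zt/2}\cos\omega t-\frac{\nu z}2g .
\end{equation}
Here $\kappa=0$, so $\omega=|\xi|\Omega$ with $\Omega=(1-\nu^2z/4)^{1/2}$. Write $\omega t=|\xi|(T+\vartheta)$, where $\vartheta=t(\Omega-1)-1$. Then
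\[
\frac{\sin\omega t}{|\xi|}=W_1\mathsf c+W_0\mathsf s,\qquad \cos\omega t=W_0\mathsf c-zW_1\mathsf s,
\]
with $\mathsf c=\cos(\vartheta\sqrt z)$ and $\mathsf s=\sin(\vartheta\sqrt z)/\sqrt z$. The functions $\mathsf c$, $\mathsf s$ and $1/\Omega$ are holomorphic in $z=\zeta\cdot\zeta$ near $0$. For $|\zeta|<4\delta$ we have $|\vartheta|\le1+Ct|\zeta|^2$, and therefore
\[
|\mathsf c|+|\mathsf s|\le(1+|\vartheta|)e^{|\vartheta||\zeta|}\le C_\delta\,e^{C\delta t|\zeta|^2},
\]
with $C$ independent of $\delta$. On the other hand, $|e^{-\nu zt/2}|=\exp\big(\frac{\nu t}2(|\im\zeta|^2-|\re\zeta|^2)\big)$. So for small $\delta$, Lemma \ref{crit} applies to $e^{-\nu zt/2}\mathsf c$ and $e^{-\nu zt/2}\mathsf s$, and to their quotients by $\Omega$.
\end{proof}

\begin{lemma}\label{kern}
Let $h$ be a heat symbol and $|\alpha|=j\le1$. Then
\begin{align}
|D^\alpha\Fi(W_0h)|+|D^\alpha\Fi(\xi_kW_1h)|&\lesssim a^{1-j}\sigma_T*k_a,\label{k1}\\
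|D^\alpha\Fi(\Pi_{kl}W_0h)|&\lesssim a^{1-j}\sigma_T*k_a+A^{-3-j},\label{k2}\\
|D^\alpha\check h|+|D^\alpha\Fi(\Pi_{kl}h)|&\lesssim A^{-3-j}.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
The bounds for $\xi_kW_1h$ and for $\check h$ follow from \eqref{heat} and $W_1=a^2\hat\sigma_T$. The others all come from the truncated Newtonian potential
\[
Y_R=\frac{\mathbf 1_{|x|>R}}{4\pi|x|}=Y_0-\int_0^Ru\,\sigma_u\,du,\qquad\text{for which}\qquad \hat Y_R=\frac{\cos(R|\xi|)}{|\xi|^2}.
\]
The divergence theorem gives $\partial_k(\mathbf 1_{|x|>R}f)=\mathbf 1_{|x|>R}\partial_kf+4\pi Rx_kf\sigma_R$. Applying this repeatedly, we get for $|\gamma|=2+j$
\[
D^\gamma Y_R=\mathbf 1_{|x|>R}D^\gamma Y_0+\sum_{|\beta|\le1+j}D^\beta(c_\beta\sigma_R),
\]
where the $c_\beta$ are functions on the sphere with $|c_\beta|\lesssim R^{|\beta|-j}$. Let $R\ge a$ and convolve with $\check h$. The volume term at the point $y$ is bounded by a constant times
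\[
(a+|y|)^{-3-j}\le A^{-3-j}(1+|x-y|/a)^{3+j}.
\]
In the surface terms we put $D^\beta$ on $\check h$. By \eqref{heat},
\begin{equation}\label{YR}
|D^\gamma Y_R*\check h|\lesssim A^{-3-j}+Ra^{-1-j}\sigma_R*k_a .
\end{equation}

Since $\Pi_{kl}W_0=\xi_k\xi_l\hat Y_T$, the choice $R=T$ gives \eqref{k2}. If we first sum over $k=l$, the volume term disappears, because $Y_0$ is harmonic away from the origin. This gives the bound for $W_0h$ in \eqref{k1}.

Finally, $\Pi_{kl}=\xi_k\xi_l\hat Y_0$. Write $Y_0=Y_a+(Y_0-Y_a)$. For $Y_a$ use \eqref{YR} and $\sigma_a*k_a\lesssim k_a$. The function $Y_0-Y_a\ge0$ is supported in $|x|\le a$ and has integral $a^2/2$, so $|(Y_0-Y_a)*D^\gamma\check h|\lesssim a^{-j}k_a$. As $a^{-j}k_a\le A^{-3-j}$, this proves \eqref{k3}.
\end{proof}

\begin{proposition}\label{ns}
For $\kappa=0$,
\[
|G^\ell_{11}|+|G^\ell_{12}|+|G^\ell_{21}|\lesssim a\,\sigma_T*k_a,\qquad |G^\ell_{22}|\lesssim a\,\sigma_T*k_a+K_3,
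\]
and for $1\le|\alpha|\le2$,
\[
|D^\alpha G^\ell_{12}|\lesssim K_H,\qquad |D^\alpha G^\ell_{22}|\lesssim K_H+K_4 .
\]
\end{proposition}

\begin{proof}
By \eqref{G} and Lemma \ref{factor}, the entries of $\chi\hat G_{11}$, $\chi\hat G_{12}$ and $\chi\hat G_{21}$ are sums of terms $W_0h$ and $\xi_kW_1h$. Since $z\Pi=\xi\xi^T$, the only further terms in $\chi\hat G_{22}$ are $h$, $\Pi_{kl}h$ and $\Pi_{kl}W_0h$. Apply Lemma \ref{kern}, absorbing one derivative into $h$ when $|\alpha|=2$.
\end{proof}

\subsection{Short waves}

The next estimate holds for every $\kappa\ge0$, so it serves both subsystems. Put $\|f\|_*=\int|f(x)|(1+|x|)^8\,dx$.

\begin{proposition}\label{short}
Let $m(\xi)$ be smooth for $\xi\ne0$ and homogeneous of degree $d$. Then, uniformly in $\lambda$,
\begin{gather}
\|m(D)G^\lambda(t)\|_*\lesssim\lambda^de^{-\theta t},\label{s1}\\
\int_0^\infty(1+t)^8\,\|m(D)(G^\lambda_{12},G^\lambda_{22})(t)\|_*\,dt\lesssim\lambda^{d-1}.\label{s2}
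\end{gather}
\end{proposition}

\begin{proof}
The roots $\tau_\pm$ of $\tau^2+\nu z\tau+z+\kappa=0$ have negative real parts for $z>0$. As $z\to\infty$ in $\mathbb C$, one root $\tau_+$ tends to $-1/\nu$, and $\tau_-=-\nu z-\tau_+$. Using compactness for bounded $z$, we find $\theta>0$ and $0<\gamma\le\frac12$ with the following property. If $z_0\ge\delta^2$ and $z$ is a complex number with $|z-z_0|\le\gamma z_0$, then the roots can be labelled so that
\[
|\tau_+|\le C,\qquad\re\tau_+\le-\theta,\qquad\re\tau_-\le-\theta(1+z_0).
\]
The function $g$ is entire in $z$, and
\[
g=\int_0^te^{\tau_+(t-s)+\tau_-s}\,ds,\qquad g'=e^{\tau_-t}+\tau_+g .
\]
After decreasing $\theta$ if necessary, we obtain on this disc
\[
|g|\lesssim z_0^{-1}e^{-\theta t},\qquad |g'|+|e^{-\nu_1zt}|\lesssim e^{-\theta t}\big(z_0^{-1}+e^{-\theta z_0t}\big).
\]
By Cauchy's inequality, $z_0^k\partial_z^k$ of these functions obeys the same bounds at $z=z_0$.

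Now consider $\xi\mapsto\lambda^{-d}(m\chi_\lambda\hat G)(\lambda\xi,t)$, which is supported in $\delta\le|\xi|\le4\delta$. By \eqref{G}, each of its derivatives is $O(e^{-\theta t})$. In the second column they are $O\big(e^{-\theta t}(\lambda^{-1}+e^{-\theta\delta^2\lambda^2t})\big)$. The kernels are therefore bounded by these quantities times $C\lambda^{d+3}(1+\lambda|x|)^{-12}$. Integrating in $x$ gives \eqref{s1}, and integrating also in $t$ gives \eqref{s2}.
\end{proof}

\section{Green's function of the linearized Navier--Stokes--Poisson system}

Now let $\kappa=\kappa_2>0$. Only the long waves remain to be estimated. We substitute $\hat n=i\xi\cdot\hat E$ and $\hat E=-i\xi\hat n/z$ in \eqref{G}. This shows that the pair $(E,w_2)$ is propagated by the matrix $\mathbb G$ with symbol
\begin{equation}\label{GG}
\hat{\mathbb G}=\begin{pmatrix}(g'+\nu zg)I&-g\Pi\\ (z+\kappa)gI&e^{-\nu_1zt}(I-\Pi)+g'\Pi\end{pmatrix}.
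\end{equation}
The singular factor $\xi/z$ is no longer present. Let $\mathbb G^\ell=\chi(D)\mathbb G$.

\begin{proposition}\label{nsp}
If $\delta$ is small, then $|\mathbb G^\ell|\lesssim K_3$, and $|D^\alpha\mathbb G^\ell|\lesssim K_4$ for $1\le|\alpha|\le3$.
\end{proposition}

\begin{proof}
Since $\kappa>0$, the frequency $\omega$ in \eqref{gexp} is holomorphic and nonzero near $z=0$, and it is real for real $z$. Hence, for $z=\zeta\cdot\zeta$,
\[
|\im\omega|\le C|\im z|\le2C|\re\zeta||\im\zeta|\le\frac\nu4|\re\zeta|^2+C'|\im\zeta|^2 .
\]
By \eqref{gexp} and Lemma \ref{crit}, $\chi g$ and $\chi g'$ are heat symbols. So each entry of $\chi\hat{\mathbb G}$ has the form $h+\Pi_{kl}h$. Apply \eqref{k3}, absorbing all derivatives but one into $h$.
\end{proof}

\section{Pointwise estimates for the nonlinear system}

By Duhamel's principle, $U=U^0+U^\ell+U^s$. Here $U^0$ solves the linear system with the given data, and $U^\ell$ and $U^s$ are the long and short wave parts of the Duhamel integral. For $U^\ell$ we use $G^\ell$ to compute $(n_1,w_1)$ and $\mathbb G^\ell$ to compute $(E,w_2)$, and then take $n_2=\dv E$. For $U^s$ we use the $G^\lambda$, with $\kappa=\kappa_j$, to compute $(n_j,w_j)$, and then take $E=\nabla\Delta^{-1}n_2$. We split $U^0$ in the same way. Space-time convolution is written
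\[
(K\star f)(\cdot,t)=\int_0^tK(\cdot,t-s)*f(\cdot,s)\,ds .
\]

\begin{lemma}\label{lin}
We have $|U^0|\lesssim\varepsilon_0\Psi$.
\end{lemma}

\begin{proof}
For the long waves, combine Propositions \ref{ns} and \ref{nsp} with \eqref{hyp1}, \eqref{hyp2} and Lemma \ref{initial}. For the component $n_2$, use $K_4\le a^{-1}K_3$.

For the short waves, let $V_0=(n_j,w_j)|_{t=0}$ and $m_k=-i\xi_k/|\xi|^2$. Then
\[
G^\lambda*V_0=\sum_km_k(D)G^\lambda*\partial_kV_0,\qquad |\nabla V_0|\lesssim\varepsilon_0(1+r)^{-3}.
\]
By \eqref{s1}, the sum is $O\big(\varepsilon_0\lambda^{-1}e^{-\theta t}(1+r)^{-3}\big)$. The component $E$ has one more multiplier of degree $-1$, and so satisfies the same bound. Sum over $\lambda$ and note that $e^{-\theta t}(1+r)^{-3}\lesssim\psi_3$.
\end{proof}

\begin{lemma}\label{long}
Let $\mathcal K=(K_H,\,K_H+K_4,\,K_4,\,K_3,\,K_3)$. Then, component by component,
\[
|U^\ell|\lesssim\mathcal K\star|U|^2\qquad\text{and}\qquad\mathcal K\star\psi^2\lesssim\Psi .
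\]
\end{lemma}

\begin{proof}
Move all the derivatives in \eqref{struct} onto the kernel, and use \eqref{quad} with Propositions \ref{ns} and \ref{nsp}. The kernels for $n_1$ and $w_1$ receive at least one derivative because $f_{1,0}=0$. The kernel for $n_2$ does so because $n_2=\dv E$. The second inequality is Lemma \ref{coupling}.
\end{proof}

\begin{lemma}\label{interp}
Let $\Phi=M(\psi+\eta)$ with constants $M>0$ and $\eta\ge0$. If $|U|\le\Phi$ on $\R^3\times[0,t_0]$, then $|U^s|\lesssim\Phi^{7/4}$ there. The implied constant does not depend on $M$, $\eta$ or $t_0$.
\end{lemma}

\begin{proof}
The weight $\Phi$ also satisfies \eqref{slow}. Fix $(x,t)$, and let $u$ be the supremum of $|U(\cdot,t)|$ on the unit ball about $x$. Then $u\le1$ and $u\lesssim\Phi(x,t)$. Taylor's formula and \eqref{apriori} give the Landau--Kolmogorov inequality
\[
|\nabla^kU(x,t)|\lesssim b^{-k}u+b^{4-k},\qquad0<b\le1,\quad k=1,2.
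\]
Letting $b\to u^{1/4}$, we get $|\nabla U|\lesssim u^{3/4}$ and $|\nabla^2U|\lesssim u^{1/2}$. Thus \eqref{quad} yields two bounds,
\[
|f_{j,\alpha}(U)|\lesssim\Phi^2,\qquad|F_j|\lesssim\Phi^{3/2}.
\]

The part of $U^s$ at frequency $\lambda$ consists of $(G^\lambda_{12},G^\lambda_{22})\star F_j$, with an extra multiplier of degree $-1$ in the component $E$. We estimate it in two ways by \eqref{s2} and \eqref{slow}. Using the bound on $F_j$ gives $C\lambda^{-1}\Phi^{3/2}$. Moving the derivatives in \eqref{struct} onto the kernel and using the bound on $f_{j,\alpha}$ gives $C\lambda\Phi^2$. The sums over dyadic $\lambda$ are geometric, so
\[
|U^s|\lesssim\sum_{\lambda\le\Phi^{-1/4}}\lambda\Phi^2+\sum_{\lambda>\Phi^{-1/4}}\lambda^{-1}\Phi^{3/2}\lesssim\Phi^{7/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $|U|\lesssim\varepsilon_0\psi$. Fix $t_0\ge1$, put $\eta=t_0^{-2}$, and define for $0\le t\le t_0$
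\[
M(t)=\sup_{0\le s\le t}\ \sup_{x\in\R^3}\frac{|U(x,s)|}{\psi(x,s)+\eta}.
\]
The term $\eta$ serves only to make $M$ finite and continuous. The hypotheses give $M(0)\lesssim\varepsilon_0$.

Suppose that $M=M(t)\le1$. Up to time $t$ we have $|U|\le2M\max(\psi,\eta)$, and hence
\[
|U|^2\le4M^2\psi^2+(2M\eta)^{3/2}|U|^{1/2}.
\]
The kernels in $\mathcal K$ are bounded in $L^{4/3}$, and $|U|^{1/2}$ is bounded in $L^4$ by \eqref{apriori}, both uniformly in time. So Lemma \ref{long} and H\"older's inequality give
\[
|U^\ell|\lesssim M^2\psi+t_0(M\eta)^{3/2}=M^2\psi+M^{3/2}\eta .
\]
Lemma \ref{lin} gives $|U^0|\lesssim\varepsilon_0\psi$, and Lemma \ref{interp} gives $|U^s|\lesssim M^{7/4}(\psi+\eta)$. Altogether,
\[
M(t)\le C\big(\varepsilon_0+M(t)^{3/2}\big)\qquad\text{whenever }M(t)\le1,
\]
with $C$ independent of $t_0$. For small $\varepsilon_0$, continuity implies $M(t_0)\lesssim\varepsilon_0$. Letting $t_0\to\infty$, we obtain $|U|\lesssim\varepsilon_0\psi$.

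We now insert this bound into the same three lemmas, this time with $\eta=0$. Component by component,
\[
|U|\lesssim\varepsilon_0\Psi+\varepsilon_0^2\Psi+\varepsilon_0^{7/4}\psi^{7/4}.
\]
By \eqref{seven}, $\psi^{7/4}\lesssim\psi_3$, which is the smallest component of $\Psi$. Hence $|U|\lesssim\varepsilon_0\Psi$, and this is \eqref{concl}.
\end{proof}

\section{Appendix}

We need three identities. The Poisson kernel has $\hat p_b=e^{-b|\xi|}$, so
\begin{equation}\label{semi}
p_b*p_{b'}=p_{b+b'} .
\end{equation}
If $y$ is uniformly distributed on the sphere $|y|=R$, then $|x-y|^2$ is uniformly distributed on $[(r-R)^2,(r+R)^2]$. This gives
\begin{gather}
\sigma_S*\sigma_{S'}=\int_{|S-S'|}^{S+S'}\frac{R}{2SS'}\,\sigma_R\,dR,\label{two}\\
\sigma_R*p_b=\frac{b}{\pi^2\big(b^2+(r-R)^2\big)\big(b^2+(r+R)^2\big)}\approx\frac{b}{(b+|r-R|)^2(b+r+R)^2}.\label{mean}
\end{gather}
Note also that $a+|r-R|\approx B$ whenever $|R-t|\le2$.

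The first lemma deals with the initial data.

\begin{lemma}\label{initial}
For $q>\frac32$,
\[
K_3*(1+|\cdot|)^{-2q}\lesssim\psi_4,\qquad a\,\sigma_T*k_a*(1+|\cdot|)^{-4}\lesssim\psi_1 .
\]
\end{lemma}

\begin{proof}
Let $K$ be $K_3(\cdot,t)$ or $k_a$, and let $N>3$. If $|x-y|\ge r/2$ or $r\le a$, then $K(x-y)\lesssim K(x)$. Otherwise $1+|y|\gtrsim A$. Therefore
\[
K*(1+|\cdot|)^{-N}\lesssim K(x)+A^{-N}\int_{|y|\le r}K(y)\,dy .
\]
For $K=K_3$ the last integral is $O(\log(2+r))$, which proves the first estimate.

For $K=k_a$ the integral is bounded, so $k_a*(1+|\cdot|)^{-4}\lesssim k_a+a^{-1}p_a$. It remains to bound $a\,\sigma_T*k_a$ and $\sigma_T*p_a$. If $|y|=T$, then $a+|x-y|\gtrsim B$, and so $k_a(x-y)\lesssim aB^{-1}p_a(x-y)$. Thus \eqref{mean} and \eqref{AB} give
\[
a\,\sigma_T*k_a\lesssim a^3B^{-3}T^{-2}=a^{-1}B^{-3},\qquad\sigma_T*p_a\lesssim aA^{-2}B^{-2}\lesssim\psi_1 .\qedhere
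\]
\end{proof}

The second lemma describes the quadratic source.

\begin{lemma}\label{source}
We have
\[
\psi^2\lesssim T^{-3/2}(p_a+\sigma_T*p_a),\qquad\int_0^\infty\psi^2\,dt\lesssim(1+r)^{-7/2}.
\]
\end{lemma}

\begin{proof}
We start from $\psi^2\lesssim A^{-6}+a^{-2}B^{-6}$. Clearly $A^{-6}\le a^{-2}A^{-4}\approx a^{-3}p_a$. Since $a+r+T\le3aB\le3B^2$, formula \eqref{mean} gives
\[
a^{-2}B^{-6}\lesssim a^{-2}B^{-2}(a+r+T)^{-2}\approx a^{-3}\sigma_T*p_a .
\]
This is the first bound.

For the second, $\int_0^\infty A^{-6}\,dt\lesssim(1+r)^{-4}$. Where $r\ge1$ and $r/2\le t\le2r$ we have $a^2\approx r$, so these times contribute $O(r^{-1}\cdot r^{-5/2})$ to $\int a^{-2}B^{-6}\,dt$. Elsewhere $B\gtrsim1+t+r$, and the contribution is $O((1+r)^{-5})$.
\end{proof}

The last lemma contains all the nonlinear wave interactions.

\begin{lemma}\label{coupling}
We have
\[
K_H\star\psi^2\lesssim\psi_1,\qquad K_4\star\psi^2\lesssim\psi_3,\qquad K_3\star\psi^2\lesssim\psi_4 .
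\]
\end{lemma}

\begin{proof}
Fix $t$. For $0\le s\le t$ put $S=1+s$ and $S'=1+t-s$, and let $L=S+S'=t+2$. Since $\sqrt S+\sqrt{S'}\approx a$, the semigroup law \eqref{semi} gives
\begin{equation}\label{merge}
p_{\sqrt S}*p_{\sqrt{S'}}\approx p_a .
\end{equation}

\emph{The kernel $K_H$.} By Lemma \ref{source}, \eqref{merge} and \eqref{two},
\[
K_H\star\psi^2\lesssim p_a*\int_0^tS^{-3/2}(\sigma_{S'}+\sigma_{S'}*\sigma_S)\,ds=\int_0^L\varrho(R)\,\sigma_R*p_a\,dR,
\]
where
\[
\varrho(R)=\mathbf 1_{1\le R\le L-1}(L-R)^{-3/2}+\int_{\{0\le s\le t:\ |S-S'|\le R\}}S^{-3/2}\frac{R}{2SS'}\,ds .
\]
Let $u=\min(S,S')$. As $R\le S+S'$, the integrand is at most $u^{-5/2}$. As $|S-S'|=L-2u$, the domain of integration has $u\ge\max\{1,(L-R)/2\}$. Hence $\varrho(R)\lesssim(1+L-R)^{-3/2}$. With $v=L-R$, formula \eqref{mean} now gives
\[
K_H\star\psi^2\lesssim aA^{-2}\int_0^L\frac{dv}{(1+v)^{3/2}\,(a+|r-L+v|)^2}.
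\]
Put $B'=a+|r-L|\approx B$. For $v\le B'/2$ we have $a+|r-L+v|\ge B'/2$, so this range contributes $O(B^{-2})$ to the integral. The range $B'/2<v\le L$ is empty unless $B\lesssim a^2$. In that case it contributes at most a constant times
\[
B^{-3/2}\int_\R(a+|v|)^{-2}\,dv=2a^{-1}B^{-3/2}\lesssim B^{-2}.
\]
Thus $K_H\star\psi^2\lesssim aA^{-2}B^{-2}$, and \eqref{AB} applies.

\emph{The kernel $K_4$.} We have $K_4(\cdot,t-s)\approx S'^{-1/2}p_{\sqrt{S'}}$. By \eqref{mean} and the inequality $A\le a+|r-S|+S$,
\[
p_a+\sigma_S*p_a\lesssim A^{-3}+\frac{A^{-2}}{a+|r-S|}\lesssim A^{-3}\Big(1+\frac Sa\Big).
\]
Lemma \ref{source} and \eqref{merge} then give
\[
K_4\star\psi^2\lesssim A^{-3}\int_0^tS'^{-1/2}\big(S^{-3/2}+a^{-1}S^{-1/2}\big)\,ds\lesssim a^{-1}A^{-3}.
\]

\emph{The kernel $K_3$.} Considering $|y|\le a$ and $|y|>a$ separately, we see that
\[
K_3(y,t-s)\lesssim aK_4(y,t-s)+K_3(y,t).
\]
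The previous case and Lemmas \ref{source} and \ref{initial} therefore give
\[
K_3\star\psi^2\lesssim a\psi_3+K_3(\cdot,t)*(1+|\cdot|)^{-7/2}\lesssim\psi_4 .\qedhere
\]
\end{proof}

\end{document}
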